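# Specifying Non-Discrete Extensive Forms as Abstract 5-ary Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Streufert 2025 constructs a bijection between traditional games and certain "pentaform games", whose extensive forms are sets of quintuples. That bijection needs a root, one mover at each decision node, and finitely many predecessors for each node. This paper removes all three requirements. It lets the last component of a quintuple be any later node, and calls a set of such quintuples a "transitive pentaform" when it satisfies eight independent axioms.

The main result is a bijection between transitive pentaform games and games on arbitrary order-theoretic forests. It covers continuous time, transfinite time, infinite pasts, and simultaneous moves. Further, given finitely many players and perfect recall, two more axioms are necessary and sufficient for every strategy profile to determine exactly one run. If either hypothesis is dropped, no set of first-order and well-foundedness axioms can characterize that property. Secondary results concern when a non-discrete form can be retimed into a discrete one.

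*December 2026. Keywords: extensive-form game, pentaform, continuous time, perfect recall, well-posedness.*

## 1. Introduction

### 1.1. New concepts and main result

In Streufert 2025, the quintuple $\langle i,j,w,a,y\rangle$ records that player $i$, in situation $j$, can use action $a$ to move from node $w$ to the next node $y$. That paper's main result (Theorem 5.4) matches traditional games with pentaform games whose situations are information sets. It explicitly leaves out games that are not discrete. In continuous time there is no next node, so there would be no quintuples to list.

This paper reads the same quintuple as saying that $a$ is what $i$ does at $w$ *on the way to* $y$. Definition 3.1 gives eight axioms for this reading and calls the resulting object a "transitive pentaform". Definition 5.1 defines an "order game" to be a forest, of any order type, equipped with movers, information sets, actions, and utilities. The main result, Theorem 5.4, has three parts.

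(a) There is an explicit bijection between all order games and all transitive pentaform games.

(b) Streufert's bijection is the special case of one mover per node, finite pasts, separation, and information-set situations.

(c) Call a game "well-posed" if every pure strategy profile determines exactly one run. With finitely many players and perfect recall, the well-posed games correspond exactly to the quintuple sets that satisfy two further axioms, one of well-foundedness and one of separation.

One would like to have (c) without its hypotheses, perhaps with better axioms. Theorem 4.4 shows that no axioms of the kinds used here or in Streufert 2025 can achieve this. One might still hope that every well-posed form satisfies the two axioms once its moves are reordered. Proposition 4.6 disproves this, and Theorem 4.5 proves it for forms with a common clock and finite dependence.

### 1.2. Motivation

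In a discrete game, a strategy profile generates its run step by step. In other games a profile may have no run or several. So a specification of non-discrete games should come with a test for whether strategies have outcomes, and the test should be readable from the specification. Part (c) supplies one.

The test also restricts modelling. If finitely many players remember their own choices, then the nodes with real choices must be well-ordered along every run. Hiding or delaying the opponents' actions cannot relax this requirement.

### 1.3. Background

Later work on pentaforms and their traditional counterparts remains discrete (Streufert 2023, 2026). Three other strands of literature are relevant.

(1) Alós-Ferrer and Ritzberger 2005, 2008, 2016 develop extensive decision problems on general trees whose nodes are sets of plays. Proposition 5.5 shows that these are transitive pentaforms. The closest antecedent to part (c) is their order-theoretic characterization of well-posed extensive forms (2008; see also Alós-Ferrer, Kern, and Ritzberger 2011), which Rapsch 2024, 2025 extends to stochastic forests. In that characterization a separation axiom is built into the definition of an extensive form, and outcomes are required after every history. Theorem 4.1 below adapts their results to the present setting. The new step is in Theorems 4.2 and 4.3, which derive separation and well-foundedness from recall, using only the outcomes of the whole game.

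(2) The failure of outcomes in continuous time is studied by Simon and Stinchcombe 1989 and Stinchcombe 1992, and with an infinite past by Ashkenazi-Golan, Flesch, and Solan 2025. The deviation in Lemma C.2 is modelled on the familiar examples of such failure. Luckraz 2026 studies clocks for infinite games. Axioms [Rtr] and [Rall] below are relational versions of "no choice between undivided histories" and "independence of agents" in Belnap, Perloff, and Xu 2001.

(3) Witsenhausen 1971 defines causality by asking which agent can act next, and gives a three-agent system that is solvable but not causal (see also Baumeler and Wolf 2016, and Heymann, De Lara, and Chancelier 2021). The recursion proving Theorem 4.5 uses his idea. Example $Q^5$ unrolls his cyclic system along an infinite past.

### 1.4. Organization

Section 2 gives examples. Section 3 defines transitive pentaform games, Section 4 studies well-posedness, and Section 5 constructs the bijection. Appendix A concerns forests, and Appendices B–D prove the results of Sections 3–5. The axiom of choice is assumed, and all strategies are pure.

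## 2. Initial Intuition

Consider the pentaform
$$\{\langle \mathsf{Ann},\mathsf{now},0,b,1\rangle,\ \langle \mathsf{Ann},\mathsf{now},0,c,2\rangle,\ \langle \mathsf{Bob},\mathsf{later},2,d,3\rangle,\ \langle \mathsf{Bob},\mathsf{later},2,e,4\rangle\}.$$
Ann plays $c$ on the way to nodes 3 and 4. So the new reading adds $\langle \mathsf{Ann},\mathsf{now},0,c,3\rangle$ and $\langle \mathsf{Ann},\mathsf{now},0,c,4\rangle$. Here the added quintuples are redundant. In continuous time, quintuples of this kind are the only ones available.

To see this, take a linearly ordered set of dates with a last date. A *path* assigns 0 or 1 to every date but the last. A node is a couple $\langle t,h\rangle$, where $h$ assigns 0 or 1 to every date before $t$. Whenever $t<t'$ and $h'$ extends $h$, include the quintuple
$$\big\langle\, i(t,h),\ j(t,h),\ \langle t,h\rangle,\ h'(t),\ \langle t',h'\rangle\,\big\rangle. \tag{1}$$
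The maximal chains of nodes correspond to the paths. Three cases will recur.

| Example | Dates | Player $i(t,h)$ | Situation $j(t,h)$ |
|---|---|---|---|
| $Q^1$ | $[0,1]$ | Ann | $\langle t,h\rangle$ |
| $Q^2$ | $[0,1]$ | Ann | $t$ |
| $Q^3$ | $\{\dots,-2,-1,0\}$ | $t$ | $t$ |

In $Q^1$, Ann sees the whole past. Her strategy "play 1 iff 1 has already been played" is obeyed by the zero path, and also by the path equal to 1 at all positive dates. So $Q^1$ is not well-posed. In $Q^2$ and $Q^3$, a strategy profile is itself a path, so both are well-posed. They escape part (c) of the main result because Ann forgets in $Q^2$ and because $Q^3$ has infinitely many players.

## 3. Transitive Pentaform Games

### 3.1. Slices and projections

The notation follows Streufert 2025. For a set $Q$ of quintuples $\langle i,j,w,a,y\rangle$, the sets $I,J,W,A,Y$ are its five coordinate projections. Their members are players, situations, decision nodes, actions, and successor nodes. An expression such as $\pi_{JI}(Q)$ denotes projection onto the listed coordinates in the listed order. Functions are identified with their graphs.

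Let $Q_j$ consist of the quintuples with situation $j$. Write $W_j=\pi_W(Q_j)$ for its information set and $A_j=\pi_A(Q_j)$ for its action set. Let $Q|_w$ consist of the quintuples with decision node $w$, and write $J(w)=\pi_J(Q|_w)$.

The *nodes* are the members of $W\cup Y$. Write $w\prec y$ iff $\langle w,y\rangle\in\pi_{WY}(Q)$, and then call $w$ a *predecessor* of $y$ and $y$ a *successor* of $w$. Write $\preceq$ for "$\prec$ or $=$". Two nodes are *comparable* if $\preceq$ relates them in some direction.

### 3.2. Transitive pentaforms

**Definition 3.1 (Transitive Pentaform).** A *transitive pentaform* is a nonempty quintuple set $Q$ that satisfies the following.

- **[Ri←j]** $\pi_{JI}(Q)$ is a function.
- **[Rj←iw]** In $\pi_{IWJ}(Q)$, the couple $\langle i,w\rangle$ determines $j$.
- **[Rwa]** Each $\pi_{WA}(Q_j)$ is a Cartesian product.
- **[Rjy]** Each $\pi_{JY}(Q|_w)$ is a Cartesian product.
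- **[Ra←jwy]** In $\pi_{JWYA}(Q)$, the triple $\langle j,w,y\rangle$ determines $a$.
- **[Rall]** For each $w\in W$ and each function $f\subseteq\pi_{JA}(Q|_w)$ with domain $J(w)$, some $y$ satisfies $\langle j,f(j),y\rangle\in\pi_{JAY}(Q|_w)$ for all $j\in J(w)$.
- **[Rtr]** If $\langle i,j,w,a,y\rangle\in Q$ and $y\prec z$, then $\langle i,j,w,a,z\rangle\in Q$.
- **[Rlin]** If $w\prec y$ and $w'\prec y$, then exactly one of $w\prec w'$, $w=w'$, and $w'\prec w$ holds.

The first and third axioms are Streufert's. Axiom [Rj←iw] permits several movers at a node, each in one situation. Axioms [Rjy] and [Ra←jwy] say that each mover takes exactly one action on the way to each later node. Axiom [Rall] says that the movers' actions can be combined freely, and it is automatic when $J(w)$ is always a singleton. Axiom [Rtr] says that an action, once taken, remains part of the past. Axiom [Rlin] makes each past linear.

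The eight axioms are logically independent (Table B.1). By inspection they hold for every set of the form (1) in which the situation determines the player, provided there are at least two dates.

**Definition 3.2 (Transitive Pentaform Game).** A *run* is a maximal chain of nodes, and $\mathcal Z$ is the set of runs. A *transitive pentaform game* is a couple $(Q,u)$, where $Q$ is a transitive pentaform and $u$ lists a function $u_i:\mathcal Z\to[-\infty,\infty]$ for each $i\in I$.

### 3.3. The discrete case

A *pentaform* (Streufert 2025, Definition 3.1) is a quintuple set $S$ such that

- $\pi_{JI}(S)$, $\pi_{WJ}(S)$, $\pi_{YW}(S)$, and $\pi_{YA}(S)$ are functions;
- each $\pi_{WA}(S_j)$ is a Cartesian product, and $\langle w,a\rangle$ determines $y$;
- iterating $\pi_{YW}(S)$ from any member of $Y$ eventually leaves $Y$, and $W\setminus Y$ is a singleton.

By Proposition 3.4 of that paper, the edges $\pi_{WY}(S)$ form a nontrivial out-tree on $W\cup Y$. That is, there are at least two nodes, and each is reached from a root by exactly one walk. Define the *closure* of $S$ by
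$$S^+=\{\langle i,j,w,a,z\rangle \mid \langle i,j,w,a,y\rangle\in S\text{ for some $y$ with a walk of length}\ge0\text{ to }z\}.$$

The following *separation* axiom says that nodes diverge only because someone chooses differently.

- **[Rsep]** For any incomparable nodes $x$ and $x'$, there are quintuples $\langle i,j,w,a,x\rangle$ and $\langle i,j,w,a',x'\rangle$ in $Q$ with $a\ne a'$.

Call a transitive pentaform *discrete* if it satisfies [Rsep], each $J(w)$ is a singleton, and each node has finitely many predecessors.

**Proposition 3.3.** *Closure is a bijection from the pentaforms to the discrete transitive pentaforms. It preserves runs.* (Proof B.2.)

## 4. Some Tools and Applications for Well-Posedness

Throughout this section, $Q$ is a transitive pentaform.

### 4.1. Profiles and runs

A *profile* is a function $s$ on $J$ with $s(j)\in A_j$ for each $j$. A *choice* is a couple $\langle j,a\rangle$ with $a\in A_j$. The choices made before a node $y$, and along a run $Z$, are
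$$\sigma(y)=\{\langle j,a\rangle\mid \langle j,a,y\rangle\in\pi_{JAY}(Q)\}\quad\text{and}\quad \sigma(Z)=\bigcup_{y\in Z}\sigma(y).$$
A run $Z$ *follows* $s$ if $\sigma(Z)\subseteq s$. Call $Q$ *well-posed* if each profile $s$ is followed by exactly one run, which is then denoted $Z(s)$. Say that $Q$ has *no-absentmindedness* if no $W_j$ contains nodes $w\prec w'$.

A situation is *proper* if it has at least two actions. A decision node $w$ is *proper* if $J(w)$ contains a proper situation. The last axiom is *well-foundedness*.

- **[Rwf]** There is no infinite sequence $w_0\succ w_1\succ w_2\succ\cdots$ of proper nodes.

**Theorem 4.1.** *(a) If $Q$ satisfies [Rwf] and [Rsep], then it is well-posed. (b) If $Q$ is well-posed and has no-absentmindedness, then [Rwf] and [Rsep] are equivalent.* (Proof C.3.)

Examples $Q^2$ and $Q^3$ show that a well-posed form can violate both axioms.

### 4.2. Perfect recall

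Say that situation $j$ *knows* situation $k$ if $k$ is proper and there is an action $a$ such that $\langle k,a\rangle\in\sigma(w)$ for every $w\in W_j$. The next result holds for any number of players.

**Theorem 4.2.** *Suppose $Q$ is well-posed and has no-absentmindedness. Then there is no infinite sequence $j_0,j_1,\dots$ in which each $j_n$ knows $j_{n+1}$.* (Proof C.4.)

Say that $Q$ has *perfect recall* if it has no-absentmindedness and, whenever $j$ belongs to player $i$ and $w,w'\in W_j$, the sets $\sigma(w)$ and $\sigma(w')$ contain the same choices of player $i$. No-absentmindedness is included explicitly because its derivation in the discrete case (Streufert 2025, Proposition 4.6) relies on an earliest predecessor.

**Theorem 4.3.** *Suppose $Q$ has finitely many players and perfect recall. Then $Q$ is well-posed iff it satisfies [Rwf] and [Rsep].*

*Proof.* The reverse direction is Theorem 4.1(a). For the forward direction, suppose $w_0\succ w_1\succ\cdots$ are proper, and select a proper $j_n\in J(w_n)$ for each $n$. After passing to a subsequence, all the $j_n$ belong to one player. The set $\sigma(w_n)$ contains a choice at $j_{n+1}$, so perfect recall implies that $j_n$ knows $j_{n+1}$. This contradicts Theorem 4.2. Hence [Rwf] holds, and Theorem 4.1(b) gives [Rsep]. ∎

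Much less memory suffices. Suppose nodes carry nonnegative real dates that weakly increase along $\prec$. Keep no-absentmindedness and finitely many players. But assume only that each player knows their own proper choices from the last $\varepsilon>0$ units of time. The dates of a descending sequence converge, so the same proof applies to a tail of the sequence.

### 4.3. The limits of axiomatization

Regard a quintuple set as a structure with one 5-ary relation on the universe $I\cup J\cup W\cup A\cup Y$. Call an axiom *admissible* if it is either

1. a first-order sentence, or
2. the statement that no infinite sequence of tuples $x_0,x_1,\dots$ satisfies $\varphi(x_n,x_{n+1})$ for all $n$, where $\varphi$ is a given first-order formula.

Pentaforms are defined by admissible axioms, since the iteration axiom can be written in the second form. Axiom [Rwf] also has the second form. Axiom [Rall] is first-order once the number of players is bounded by a given integer. The other axioms of this paper, and perfect recall, are first-order. So for each finite number of players, Theorem 4.3 characterizes well-posedness under perfect recall by admissible axioms.

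**Theorem 4.4.** *No set of admissible axioms characterizes well-posedness within either of these classes of transitive pentaforms: (a) those with countably many players and perfect recall; (b) those with one player and no-absentmindedness.* (Proof C.5.)

### 4.4. Retiming

Nobody in $Q^3$ observes anything, so its players could just as well move in the order $-1,-2,\dots$. This would yield a discrete form. The present subsection asks how generally such a repair works.

A profile is determined by its values at proper situations, and will be identified with them. Two well-posed transitive pentaforms are *retimings* of each other if

- they have the same proper situations, with the same players and action sets; and
- for each profile, their two runs make the same choices at proper situations.

Say that $s$ *reaches* $j$ if $Z(s)$ meets $W_j$.

**Theorem 4.5.** *Suppose $Q$ is well-posed, has no-absentmindedness, and has a proper situation. Suppose its proper situations have a linear order $<$ such that, for each proper $j$, whether $s$ reaches $j$ is determined by the values of $s$ on a finite set $K_j$ of proper situations $k<j$. Then $Q$ has a retiming that satisfies [Rwf] and [Rsep]. If there are countably many proper situations, the retiming can be taken to be the closure of a pentaform.* (Proof C.6.)

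The order $<$ acts as a clock, and it need not be a well-order. Both the clock and the finiteness matter. To see this, take the nodes of $Q^3$ and give each decision node a player and a *signal* in $\{0,1\}$. Let its situation be the couple of player and signal, and apply (1).

*Example $Q^4$.* Player $t$ moves at date $t$. Let $z^t$ be the path that equals 1 exactly at the multiples of $|t|+1$. Player $t$'s signal is 1 iff play has agreed with $z^t$ at every date before $t$.

*Example $Q^5$.* For $n\ge1$, round $n$ occupies the dates $-3n$, $-3n+1$, and $-3n+2$. Each round has three players of its own, a chair and two members. The chair moves first, and her action determines which member moves next. That member's signal is 0. The other member moves last, and his signal is the first member's action. The chair's signal is 1 iff some member played 1 in the preceding round, which is round $n+1$.

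**Proposition 4.6.** *Examples $Q^4$ and $Q^5$ are well-posed and have perfect recall. Neither has a retiming that satisfies [Rwf] and [Rsep]. In $Q^4$, whether $s$ reaches a situation depends only on the values of $s$ at earlier-dated situations. In $Q^5$, it depends on at most six values of $s$.* (Proof C.7.)

This paper does not give a structural description of all well-posed forms. Theorem 4.4 and Proposition 4.6 rule out two natural kinds of description.

## 5. Equivalence with Order Games

### 5.1. Definition of order games

A *forest* is a nonempty set $X$ with a strict partial order $\prec$, such that the predecessors of each node form a chain and each node is comparable with some other node. A *decision node* is a node with a successor, and a *run* is a maximal chain.

Two successors $y,y'$ of $w$ lie in the same *branch* at $w$ if some $v\succ w$ satisfies $v\preceq y$ and $v\preceq y'$. This is an equivalence relation (Lemma A.1). An *edge* is a couple $\langle w,B\rangle$ in which $B$ is a branch at $w$. In an out-tree, these edges correspond to the usual ones.

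**Definition 5.1 (Order Game).** An *order game* is a tuple $\Gamma=(X,\prec,\iota,\mathcal H,\nu,\alpha,u)$ with the following properties.

- **[O1]** $(X,\prec)$ is a forest.
- **[O2]** $\iota$ assigns a nonempty set of players to each decision node. Their union is $I$.
- **[O3]** $\mathcal H$ lists, for each $i\in I$, a partition $\mathcal H_i$ of $\{w\mid i\in\iota(w)\}$. Also, $\nu$ is an injective function on the couples $\langle i,H\rangle$ with $H\in\mathcal H_i$.
- **[O4]** $\alpha$ labels each edge $\langle w,B\rangle$ with an action list $\langle\alpha_i(w,B)\rangle_{i\in\iota(w)}$. The set of labels at $w$ is $\prod_{i\in\iota(w)}F_i(w)$, where $F_i(w)=\{\alpha_i(w,B)\mid B\text{ is a branch at }w\}$.
- **[O5]** Each $F_i$ is constant on each $H\in\mathcal H_i$.
- **[O6]** $u$ lists, for each $i\in I$, an extended-real-valued function on the runs.

The function $\nu$ merely names the information sets, and one can always take $\nu(i,H)=\langle i,H\rangle$. Distinct branches may share a label. This is needed in continuous time, where the action at one instant does not determine the actions just afterwards.

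A profile in an order game selects a feasible action for each $\langle i,H\rangle$. A run follows the profile if, at each of its decision nodes, the branch it enters is labelled as the profile prescribes. Well-posedness and perfect recall are then defined as in Section 4, with the couples $\langle i,H\rangle$ in place of situations.

A *traditional game* (Streufert 2025, Definition 5.1) amounts to an order game with four special features. The order $\prec$ is the precedence order of an out-tree, each $\iota(w)$ is a singleton, distinct branches at a node have distinct labels, and $\nu(i,H)=H$.

### 5.2. From an order game to quintuples

Let $H_i(w)$ be the cell of $\mathcal H_i$ containing $w$. Define $\mathsf P(\Gamma)=(Q,u)$, where
$$Q=\{\langle i,\ \nu(i,H_i(w)),\ w,\ \alpha_i(w,B),\ y\rangle\mid \langle w,B\rangle\text{ is an edge},\ y\in B,\ i\in\iota(w)\}. \tag{2}$$

**Theorem 5.2.** *If $\Gamma$ is an order game, then $\mathsf P(\Gamma)$ is a transitive pentaform game with the same nodes, order, and players.* (Proof D.1.)

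### 5.3. From quintuples to an order game

Given a transitive pentaform game $(Q,u)$, define $\mathsf T(Q,u)$ by keeping $u$ and setting
$$X=W\cup Y,\qquad {\prec}=\pi_{WY}(Q),\qquad \iota(w)=\pi_I(Q|_w),$$
$$\mathcal H_i=\{W_j\mid\langle j,i\rangle\in\pi_{JI}(Q)\},\qquad \nu(i,W_j)=j\ \text{ for }\langle j,i\rangle\in\pi_{JI}(Q).$$
Let $\alpha_i(w,B)$ be the action $a$ such that $\langle i,w,a,y\rangle\in\pi_{IWAY}(Q)$ for $y\in B$.

**Theorem 5.3.** *$\mathsf T(Q,u)$ is a well-defined order game.* (Proof D.2.)

### 5.4. Bijection

**Theorem 5.4 (Main Theorem).**

*(a) $\mathsf P$ is a bijection from the order games to the transitive pentaform games, and $\mathsf T$ is its inverse.*

*(b) $\mathsf P$ maps the traditional games onto the discrete transitive pentaform games in which $W_j=j$ for all $j$. There it equals the operator of Streufert 2025 followed by closure.*

*(c) Among games with finitely many players and perfect recall, $\mathsf P$ restricts to a bijection from the well-posed order games to the transitive pentaform games that satisfy [Rwf] and [Rsep].*

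(Proof D.3.)

Parts (a) and (b), together with Proposition 3.3, give back Streufert's main theorem. Theorem 4.4 shows that neither hypothesis of (c) can be dropped, even if the two axioms are replaced by other admissible ones.

### 5.5. Extensive decision problems

An extensive decision problem (Alós-Ferrer and Ritzberger 2016, Chapter 4) has a set $\Omega$ of plays. Its nodes are nonempty subsets of $\Omega$, including $\Omega$ itself. A *move* is a node that strictly includes another node. Each player $i$ has a collection $C_i$ of subsets of $\Omega$, and each $c\in C_i$ is *available* at a set $M(c)$ of moves. Only the following properties of their definition are needed.

- (E1) A nonempty collection of nodes is a chain under inclusion iff its members share a play. Given two distinct plays, some node contains the first and not the second.
- (E2) If $c\neq c'$ are in $C_i$ and $M(c)\cap M(c')\ne\varnothing$, then $M(c)=M(c')$ and $c\cap c'=\varnothing$.
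- (E3) At each move $x$, some player has an available set. If each such player selects an available $c_i$, then $x\cap\bigcap_i c_i\ne\varnothing$.
- (E4) If $y\subsetneq x$ are nodes, each player with an available set at $x$ has one that includes $y$.

**Proposition 5.5.** *Suppose (E1)–(E4) hold and there is a move. Then*
$$Q=\{\langle i,\langle i,M(c)\rangle,x,c,y\rangle\mid c\in C_i,\ x\in M(c),\ y\text{ is a node},\ y\subsetneq x,\ y\subseteq c\}$$
*is a transitive pentaform. Its order $\prec$ is $\supsetneq$, and $\pi_{IWA}(Q)=\{\langle i,x,c\rangle\mid c\in C_i,\ x\in M(c)\}$.* (Proof D.4.)

Thus $Q$ retains the tree and everything available at each move.

## Appendix A. Forests

**Lemma A.1.** *In a forest, the following hold.*

*(a) The branches at $w$ partition the successors of $w$. Each branch contains all successors of its members.*

*(b) Every chain lies in a run. A run contains all predecessors of its nodes, and a successor of each of its decision nodes.*

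*(c) If $Z\neq Z'$ are runs, some $x\in Z$ and $x'\in Z'$ are incomparable.*

*Proof.* (a) Reflexivity and symmetry are clear. Suppose $v$ links $y$ with $y'$, and $v'$ links $y'$ with $y''$. Both weakly precede $y'$, so they are comparable, and the earlier one links $y$ with $y''$. If $w\prec y\prec z$, then $y$ links $y$ with $z$.

(b) The first statement is Zorn's lemma. If $w\prec y\in Z$, then $w$ is comparable with every node of $Z$, by transitivity or by the linearity of $y$'s past. So $w\in Z$. If a decision node of $Z$ had no successor in $Z$, it would be last in $Z$, and any successor could be added.

(c) Take $x\in Z\setminus Z'$ and use the maximality of $Z'$. ∎

## Appendix B. For the Definition (Section 3)

**Lemma B.1.** *Let $Q$ be a transitive pentaform.*

*(a) $(W\cup Y,\prec)$ is a forest.*

*(b) If $w\prec y$ and $j\in J(w)$, exactly one quintuple has coordinates $j,w,y$. Denote its action by $a(j,w,y)$.*

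*(c) If $w\prec y\preceq z$ and $j\in J(w)$, then $a(j,w,y)=a(j,w,z)$. Hence $y\preceq z$ implies $\sigma(y)\subseteq\sigma(z)$.*

*(d) For each $w\in W$ and $f\in\prod_{j\in J(w)}A_j$, some $y\succ w$ has $a(j,w,y)=f(j)$ for all $j\in J(w)$.*

*(e) For a run $Z$, the situations occurring in $\sigma(Z)$ are those with $W_j\cap Z\neq\varnothing$. Under no-absentmindedness $\sigma(Z)$ is a function, so $Z$ follows some profile.*

*Proof.* (a) Axiom [Rtr] gives transitivity. Axiom [Rlin] gives linear pasts, and at $w=w'=y$ it gives irreflexivity. Every node occurs in a quintuple, so it is comparable with another node.

(b) Existence follows from [Rjy], and uniqueness from [Ra←jwy] and [Ri←j].

(c) Use [Rtr] and (b).

(d) By [Rwa], $f\subseteq\pi_{JA}(Q|_w)$. Apply [Rall].

(e) The first statement follows from (b) and Lemma A.1(b). Under no-absentmindedness, $Z$ has at most one node $w$ in $W_j$. By (c), $a(j,w,y)$ is the same for all later $y\in Z$. ∎

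**Proof B.2 (for Proposition 3.3).** Let $S$ be a pentaform. Then $\pi_{WY}(S^+)$ is the strict precedence order of its out-tree. This gives [Rtr], [Rlin], and finite pasts, and shows that the maximal chains are the runs of the out-tree.

Closure does not change the projection onto the first four coordinates. This gives [Ri←j], [Rj←iw], [Rwa], and singleton sets $J(w)$, and hence also [Rjy] and [Rall]. The walk from $w$ to a successor $z$ has a unique first edge, whose endpoint determines its action. This gives [Ra←jwy]. Two incomparable nodes leave their last common predecessor by different edges, and these carry different actions because $\langle w,a\rangle$ determines $y$. This gives [Rsep]. So $S^+$ is discrete.

For any transitive pentaform $Q$, let $Q^-$ consist of the quintuples with no node strictly between $w$ and $y$. Clearly $(S^+)^-=S$. It remains to show that if $Q$ is discrete, then $Q^-$ is a pentaform with closure $Q$.

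Take $\langle i,j,w,a,z\rangle\in Q$. Since pasts are finite, there is a first $y$ with $w\prec y\preceq z$. Lemma B.1(b,c) gives $\langle i,j,w,a,y\rangle\in Q^-$. So $Q^-$ and $Q$ have the same projection onto the first four coordinates, which yields the three pentaform axioms concerning those coordinates.

Each $y\in Y$ has a last predecessor, so it is the successor node of exactly one quintuple of $Q^-$. Thus $\pi_{YW}(Q^-)$ and $\pi_{YA}(Q^-)$ are functions. Iterating the former leaves $Y$ because pasts are finite. In particular $W\setminus Y$ is nonempty. Two of its members would be incomparable and without predecessors, contrary to [Rsep].

Suppose two distinct immediate successors of $w$ had the same action at $w$. They would be incomparable, and by Lemma B.1(c) they would have the same action at every common predecessor. This also contradicts [Rsep]. So $Q^-$ is a pentaform.

Finally, finite pasts make $\prec$ the transitive closure of $\pi_{WY}(Q^-)$. So the choice of $y$ above gives $Q\subseteq(Q^-)^+$, and [Rtr] gives the reverse inclusion. ∎

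**Table B.1.** Each row, together with $\langle\mathsf{Ann},j,0,b,1\rangle$, violates the named axiom and satisfies the other seven.

| Axiom | Additional quintuples |
|---|---|
| [Ri←j] | $\langle\mathsf{Bob},j,0,b,1\rangle$ |
| [Rj←iw] | $\langle\mathsf{Ann},k,0,b,1\rangle$ |
| [Rwa] | $\langle\mathsf{Ann},j,2,c,3\rangle$ |
| [Rjy] | $\langle\mathsf{Bob},k,0,b,1\rangle$, $\langle\mathsf{Ann},j,0,b,2\rangle$ |
| [Ra←jwy] | $\langle\mathsf{Ann},j,0,c,1\rangle$ |
| [Rall] | $\langle\mathsf{Bob},k,0,b,1\rangle$, $\langle\mathsf{Ann},j,0,c,2\rangle$, $\langle\mathsf{Bob},k,0,c,2\rangle$ |
| [Rtr] | $\langle\mathsf{Ann},j,1,b,2\rangle$ |
| [Rlin] | $\langle\mathsf{Ann},j,2,b,1\rangle$ |

## Appendix C. For Tools and Applications (Section 4)

Assume [Rwf] for the moment, and fix a profile $s$. Call a node $z$ *obedient* if $\sigma(z)\subseteq s$. By Lemma B.1(c), predecessors of obedient nodes are obedient.

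Let $g(z)=z$ if $z$ is obedient. Otherwise let $g(z)$ be the earliest $w\prec z$ such that $a(j,w,z)\ne s(j)$ for some $j\in J(w)$. Such nodes $w$ are proper and form a nonempty chain, so [Rwf] provides an earliest one. By Lemma B.1(c), $g(z)$ is the last obedient node weakly preceding $z$.

**Lemma C.1.** *Under [Rwf], there is an obedient node, and each obedient node lies on a run that follows $s$.*

*Proof.* Every $g(z)$ is obedient. Next, each obedient decision node $w$ has an obedient successor. Indeed, Lemma B.1(d) gives $y\succ w$ whose actions at $w$ agree with $s$. Then $g(y)\succeq w$ because $w$ is obedient, and $g(y)\ne w$ by the definition of $g$.

Given an obedient node, use Zorn's lemma to place it in a chain $C$ that is maximal among chains of obedient nodes. It suffices to show that $C$ is a run. Suppose $z\notin C$ is comparable with all of $C$. By maximality $z$ is not obedient, so it precedes no member of $C$. Hence all members of $C$ precede $z$, and therefore weakly precede $g(z)$. But $g(z)$ is an obedient decision node, so an obedient successor of $g(z)$ can be added to $C$. This is a contradiction. ∎

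**Lemma C.2.** *Suppose $Q$ is well-posed and has no-absentmindedness. Let $Z$ be a run, and let $D$ be a nonempty set of proper situations in the domain of $\sigma(Z)$. Then there is a run $Z'\ne Z$ such that*

*(a) on their common domain, $\sigma(Z)$ and $\sigma(Z')$ differ exactly at the members of $D$; and*

*(b) $Z'$ meets $W_j$ for some $j\in D$.*

*Proof.* By Lemma B.1(e), $\sigma(Z)$ is a function. Choose a profile $s$ that differs from $\sigma(Z)$ throughout $D$ and agrees with it on the rest of its domain. Let $Z'=Z(s)$. Then (a) holds, and $Z'\ne Z$ because $Z$ does not follow $s$. If (b) failed, then $\sigma(Z)\cup\sigma(Z')$ would be a function. Both runs would follow any profile extending it, contrary to well-posedness. ∎

**Proof C.3 (for Theorem 4.1).** (a) Lemma C.1 gives existence. Two distinct runs contain incomparable nodes (Lemma A.1(c)). By [Rsep] they take different actions in some situation, so they cannot follow the same profile.

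(b) Assume [Rwf], and suppose incomparable nodes $x,x'$ violate [Rsep]. Then at every common predecessor, the choices made toward $x$ equal those made toward $x'$. These choices form a function by no-absentmindedness. Extend it to a profile $s$, and define $g$ from $s$.

By construction, neither $g(x)$ nor $g(x')$ is a common predecessor of $x$ and $x'$. If $g(x)$ and $g(x')$ were comparable, the earlier would weakly precede both $x$ and $x'$. It would then strictly precede both, since they are incomparable. So $g(x)$ and $g(x')$ are incomparable. By Lemma C.1 they lie on two different runs that follow $s$, a contradiction.

Conversely, assume [Rsep], and suppose $w_0\succ w_1\succ\cdots$ are proper. Take a run $Z$ containing them, and a proper $j_n\in J(w_n)$ for each $n$. Apply Lemma C.2 with $D=\{j_n\mid n\ge0\}$. By Lemma A.1(b,c) and [Rsep], there are $w\in Z\cap Z'$ and $j\in J(w)$ at which the two runs take different actions. Lemma C.2(a) gives $j=j_n$ for some $n$, and no-absentmindedness gives $w=w_n$. Then both runs make the choices in $\sigma(w_n)$. So they agree at $j_{n+1}\in D$, contrary to Lemma C.2(a). ∎

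**Proof C.4 (for Theorem 4.2).** Suppose there were such a sequence. Choose $a_{n+1}$ so that
$$\langle j_{n+1},a_{n+1}\rangle\in\sigma(w)\quad\text{for all }w\in W_{j_n}. \tag{3}$$
Let $Z$ be a run that meets $W_{j_0}$. By induction, using (3) and Lemma B.1(e), $Z$ meets each $W_{j_n}$ and makes each choice $\langle j_{n+1},a_{n+1}\rangle$.

Apply Lemma C.2 with $D=\{j_n\mid n\ge1\}$. By its part (b), $Z'$ meets some $W_{j_n}$. By (3), $Z'$ then agrees with $Z$ at $j_{n+1}\in D$. This contradicts part (a). ∎

**Proof C.5 (for Theorem 4.4).** For (a), let $Q=Q^3$. For (b), let $Q$ be $Q^3$ with every player replaced by Ann. In each case $Q$ is a well-posed member of the class.

By the downward Löwenheim–Skolem theorem, $Q$ has a countable elementary substructure. Let $Q'$ be its relation. Every element of the substructure occurs in a quintuple of $Q'$, because this is a first-order property.

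*Claim 1: $Q'$ satisfies every admissible axiom that $Q$ satisfies.* This is immediate for first-order sentences. For the second kind of axiom, elementarity implies that a forbidden sequence in $Q'$ is also one in $Q$.

*Claim 2: $Q'$ belongs to the same class as $Q$.* Having one situation at each decision node is first-order and implies [Rall]. The other seven axioms, no-absentmindedness, and perfect recall are also first-order. The players of $Q'$ are among those of $Q$.

*Claim 3: $Q'$ is not well-posed.* Dates are nonpositive integers, so each run of $Q'$ has a last node. That node determines the run, so there are only countably many runs.

In $Q$, each node without successors shares a quintuple with every situation. This first-order fact also holds in $Q'$, so each run of $Q'$ follows at most one profile. By elementarity, $Q'$ has infinitely many situations, each with two actions. Hence it has uncountably many profiles, and some profile has no run.

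So any set of admissible axioms that accepts $Q$ also accepts a member of the class that is not well-posed. ∎

**Proof C.6 (for Theorem 4.5).** Let $G$ be the set of proper situations, and regard profiles as functions on $G$. By Lemma B.1(e), each $j\in G$ is reached by some profile.

Let $\rho$ be the restriction of a profile to a subset of $G$. Call $j\in G\setminus\operatorname{dom}\rho$ *possible* at $\rho$ if some profile extending $\rho$ reaches $j$, and *certain* if all such profiles do.

Suppose $j$ is possible but not certain. Let $E(j,\rho)$ consist of those $k$ for which there are two profiles extending $\rho$, differing only at $k$, of which exactly one reaches $j$. Then $E(j,\rho)\subseteq K_j\setminus\operatorname{dom}\rho$. Among profiles extending $\rho$, the values on $E(j,\rho)$ determine whether $j$ is reached, because the remaining free values in the finite set $K_j$ can be changed one at a time without effect. In particular, $E(j,\rho)$ is nonempty. Each of its members is possible at $\rho$, because changing a profile at an unreached situation leaves its run unchanged.

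*Claim 1: Start from any $j_0$ that is possible at $\rho$. While $j_n$ is not certain, let $j_{n+1}$ be the $<$-least member of $E_n=E(j_n,\rho)$. Then this process stops.*

Suppose not. Since $E_n\subseteq\{k\mid j_{n+1}\le k<j_n\}$, the sets $E_n$ are pairwise disjoint. For each $n$, choose two assignments on $E_n$ that differ only at $j_{n+1}$, such that, given $\rho$, the first reaches $j_n$ and the second does not.

Let $s$ combine $\rho$ with all the first assignments, and let $t$ combine $\rho$ with all the second ones. Complete both identically elsewhere. Then $s$ and $t$ differ only at $j_1,j_2,\dots$, and $t$ reaches none of $j_0,j_1,\dots$. So $Z(t)$ follows $s$, which gives $Z(s)=Z(t)$. But $s$ reaches $j_0$. This contradiction proves the claim.

Now fix a well-order of $G$, unrelated to $<$, and of type at most $\omega$ if $G$ is countable. When something is possible at $\rho$, let $q(\rho)$ be the certain situation obtained by starting Claim 1 from the first possible situation in this well-order.

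For a profile $s$, set $\rho_0(s)=\varnothing$. Obtain $\rho_{\xi+1}(s)$ from $\rho_\xi(s)$ by adding the choice of $s$ at $q(\rho_\xi(s))$, and take unions at limit ordinals. Stop at the first ordinal $\lambda(s)$ at which nothing is possible. Each step adds a new situation, so $\lambda(s)$ exists, and $\lambda(s)\ge1$. Every added situation is reached by $s$, and no proper situation reached by $s$ can be left over. Hence
$$\rho_{\lambda(s)}(s)\text{ is the set of choices of }Z(s)\text{ at proper situations.} \tag{4}$$
Also, induction on $\eta$ shows that
$$\text{if a profile }t\text{ extends }\rho_\xi(s),\text{ then }\rho_\eta(t)=\rho_\eta(s)\text{ for all }\eta\le\xi. \tag{5}$$

*Claim 2: $Q$ has a retiming that satisfies [Rwf] and [Rsep].*

Let $N(s)=\{\rho_\xi(s)\mid\xi\le\lambda(s)\}$, omitting the last term when $\lambda(s)$ is a limit ordinal. Take $\bigcup_sN(s)$ as the new node set. By (5), a node belongs to $N(s)$ iff it is a subset of $s$. Let $Q'$ consist of the quintuples
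$$\langle\text{the player of }q(\rho),\ q(\rho),\ \rho,\ \rho'(q(\rho)),\ \rho'\rangle\quad\text{for nodes }\rho\subsetneq\rho'.$$
These are well-defined because $\rho$ and $\rho'$ lie in a common $N(s)$. For the same reason, each past is well-ordered, which gives [Rlin] and [Rwf].

If $\rho$ is a decision node, then $\rho\cup\{\langle q(\rho),a\rangle\}$ is a node for every $a\in A_{q(\rho)}$. This gives [Rwa], with the original action sets. The other six axioms of Definition 3.1 hold by inspection.

Given incomparable nodes $\rho_\xi(s)$ and $\rho_\eta(t)$, the two sequences first differ at a successor stage $\zeta+1\le\min\{\xi,\eta\}$. The node $\rho_\zeta(s)$ then witnesses [Rsep]. So $Q'$ is well-posed by Theorem 4.1(a).

In $Q'$, the set of choices made before a node $\rho$ is $\rho$ itself. Hence the run following $s$ lies in the chain $N(s)$, and so equals it. By (4), this run makes the same proper choices as $Z(s)$. In particular, every $j\in G$ occurs in $Q'$. Thus $Q'$ is a retiming of $Q$.

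*Claim 3: If $G$ is countable, then $Q'$ is discrete.*

It suffices to show that $\lambda(s)\le\omega$ for each $s$. Otherwise $q(\rho_\omega(s))$ is defined by a finite sequence $j_0,\dots,j_n$ from Claim 1. Let $L$ consist of this sequence and the finitely many situations before $j_0$ in the well-order.

Whether $j$ is possible or certain at $\rho$, and the set $E(j,\rho)$, depend only on the restriction of $\rho$ to $\{j\}\cup K_j$. For large finite $m$, the functions $\rho_m(s)$ and $\rho_\omega(s)$ have the same restriction to the finite set $\bigcup_{j\in L}(\{j\}\cup K_j)$. So $q(\rho_m(s))=j_n$. This puts $j_n$ in the domain of $\rho_\omega(s)$, a contradiction.

Proposition 3.3 now completes the proof. ∎

**Proof C.7 (for Proposition 4.6).** In both examples each player moves once on each run, so perfect recall holds. Fix a profile $s$, and call a player's action at signal 0 their *default*.

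*Claim 1: $Q^4$ is well-posed, with the stated dependence.* Call two paths *close* if they differ at finitely many dates. No path is close to two different $z^t$, and player $t$ can receive signal 1 only on a path close to $z^t$. So every path has at most one signal equal to 1. Hence every path following $s$ is close to the path $d$ of defaults.

If $d$ is close to no $z^t$, then all signals are 0 on every path close to $d$. In this case $d$ is the unique path following $s$. If $d$ is close to $z^t$, then all signals other than player $t$'s are 0 on every path close to $d$. The unique path following $s$ is then obtained from $d$ by letting player $t$ respond, according to $s$, to the signal received along $d$. In both cases, each player's signal is the one received along $d$, which depends only on earlier defaults.

*Claim 2: $Q^5$ is well-posed, with the stated dependence.* Suppose the members of a round obey $s$. The first plays his default. If that default is 0, the second plays his default too. So some member plays 1 iff one of the two defaults is 1, whatever the chair does.

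Therefore, on a path following $s$, the chair's signal in round $n$ is fixed by the two members' defaults in round $n+1$. This signal and $s$ fix all play in round $n$. Conversely, the path assembled round by round in this way follows $s$. The signals of round $n$ depend only on the members' defaults in rounds $n$ and $n+1$, and on the two values of $s$ for round $n$'s chair.

*Claim 3: Neither example has a retiming that satisfies [Rwf] and [Rsep].* In such a retiming, [Rwf] provides a proper node $w$ with no proper predecessor. If a run missed $w$, it would contain a node incomparable with $w$, and [Rsep] would give $w$ a proper predecessor. So some proper situation is reached by every profile.

But in both examples, each player receives signal 0 on some run and signal 1 on another, and each run follows some profile. So no situation is reached by every profile. ∎

## Appendix D. For Equivalence (Section 5)

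**Proof D.1 (for Theorem 5.2).** Define $Q$ by (2). The branches at $w$ partition its successors, and $\iota(w)\ne\varnothing$. So $\pi_{WY}(Q)={\prec}$ and $\pi_I(Q|_w)=\iota(w)$. Since a forest has no isolated nodes, $W\cup Y=X$. Thus nodes, runs, and players are preserved, and $u$ has the required form.

Injectivity of $\nu$ gives [Ri←j], and the uniqueness of $H_i(w)$ gives [Rj←iw]. For $j=\nu(i,H)$ and any $w\in H$, property [O5] gives
$$\pi_{WA}(Q_j)=H\times F_i(w), \tag{6}$$
which proves [Rwa]. Also
$$\pi_{JY}(Q|_w)=\{\nu(i,H_i(w))\mid i\in\iota(w)\}\times\{y\mid w\prec y\},$$
which proves [Rjy]. A situation determines its player, and $\langle w,y\rangle$ determines a branch, so [Ra←jwy] holds. Finally, [O4] gives [Rall], Lemma A.1(a) gives [Rtr], and [O1] gives [Rlin]. ∎

**Proof D.2 (for Theorem 5.3).** Lemma B.1(a) gives [O1]. Properties [O2] and [O6] are immediate.

Fix $i$. As $j$ ranges over the situations of $i$, the sets $W_j$ are nonempty. By [Ri←j] their union is $\{w\mid i\in\iota(w)\}$, and by [Rj←iw] they are disjoint for distinct $j$. So $\mathcal H_i$ is a partition and $\nu$ is well-defined. It is injective because $j$ determines both $i$ and $W_j$. This proves [O3].

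The same two axioms give a bijection $i\mapsto j(i,w)$ from $\iota(w)$ to $J(w)$. Suppose $y,y'$ lie in one branch $B$ at $w$, linked by $v$. Then Lemma B.1(c) gives $a(j,w,y)=a(j,w,v)=a(j,w,y')$ for each $j\in J(w)$. So $\alpha_i(w,B)=a(j(i,w),w,y)$ is well-defined.

By [Rwa], $F_i(w)=A_{j(i,w)}$. This gives [O5], and together with Lemma B.1(d) it gives [O4]. ∎

**Proof D.3 (for Theorem 5.4).** (a) Let $(Q,u)=\mathsf P(\Gamma)$. Proof D.1 shows that $\mathsf T$ recovers $X$, $\prec$, and $\iota$. By (6), $W_{\nu(i,H)}=H$, so it recovers $\mathcal H$ and $\nu$. By (2), it recovers $\alpha$. Thus $\mathsf{TP}(\Gamma)=\Gamma$.

Conversely, start with a transitive pentaform game $(Q,u)$. By Proof D.2 and (2), the quintuple set of $\mathsf{PT}(Q,u)$ is
$$\{\langle i,\ j(i,w),\ w,\ a(j(i,w),w,y),\ y\rangle\mid w\prec y,\ i\in\iota(w)\}.$$
By Lemma B.1(b), this is $Q$. Neither operator changes $u$.

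(b) In a traditional game, the branches at $w$ are the sets $\{z\mid y\preceq z\}$, where $y$ is an immediate successor of $w$. Streufert's operator produces one quintuple for each such couple $\langle w,y\rangle$, listing the mover, the information set, $w$, the label, and $y$. So (2) is the closure of that set. It has finite pasts, singleton sets $J(w)$, and $W_j=j$. It satisfies [Rsep] because incomparable nodes leave their last common predecessor by differently labelled branches.

Conversely, suppose $Q$ is discrete and $W_j=j$ for all $j$. By Proposition 3.3, $Q=S^+$ for a pentaform $S$. So $\mathsf T(Q,u)$ has the order of an out-tree, singleton mover sets, and $\nu(i,H)=H$. Distinct branches at a node have distinct labels because $\langle w,a\rangle$ determines $y$ in $S$. Thus $\mathsf T(Q,u)$ is traditional, and (a) completes the argument.

(c) The bijection $\langle i,H\rangle\mapsto\nu(i,H)$ identifies the choices and profiles of $\Gamma$ with those of $\mathsf P(\Gamma)$. By (2), it preserves the choices made before each node and along each run. So $\mathsf P$ and $\mathsf T$ preserve the player set, perfect recall, and well-posedness. Now apply (a) and Theorem 4.3. ∎

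**Proof D.4 (for Proposition 5.5).** By (E3) and (E4), the order $\prec$ is $\supsetneq$.

Fix a move $x$, and select an available $c_i$ for each player who has one there. By (E3), there is a play $\omega\in x\cap\bigcap_i c_i$. Since $x$ is a move, it contains another play $\omega'$. By (E1), some node $y$ contains $\omega$ but not $\omega'$, and $y$ is comparable with $x$. Hence $y\subsetneq x$.

By (E4), each of these players has an available $c_i'\supseteq y$. Since $\omega\in c_i\cap c_i'$, (E2) gives $c_i'=c_i$. This proves [Rall] and the formula for $\pi_{IWA}(Q)$.

That formula gives $\pi_{WA}(Q_{\langle i,H\rangle})=H\times\{c\in C_i\mid M(c)=H\}$, which is [Rwa]. Property (E2) gives [Rj←iw] and [Ra←jwy], and together with (E4) it gives [Rjy]. Property (E1) gives [Rlin]. Axioms [Ri←j] and [Rtr] hold by construction. ∎
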